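\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\dmu}{{\dot\mu}}
\newcommand{\dnu}{{\dot\nu}}
\newcommand{\drho}{{\dot\rho}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\p}{\partial}
\newcommand{\vol}{\mathrm{vol}}

\title{\bf Nambu-Poisson M5-brane at finite three-form flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the kappa-symmetric action of an M5-brane with three-form flux is, exactly and off shell, a Chern-Simons-matter theory of volume-preserving diffeomorphisms. We give its action in closed form in terms of the Nambu-Poisson bracket, at finite flux and in an arbitrary background of eleven-dimensional supergravity. In flat space the large-flux limit is the complete Bagger-Lambert-Gustavsson model, including the Chern-Simons term and the fermions. This establishes the conjectured relation between the Nambu-Poisson and the conventional M5-brane to all orders in the coupling constant, and determines the Born-Infeld completion of the former. The completion reproduces the known bosonic four-derivative corrections to the BLG model, and its double dimensional reduction is the full Born-Infeld action of a D4-brane written with Poisson brackets.
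\end{abstract}

\section{Introduction}

An M5-brane with three-form flux along three spatial directions carries M2-brane charge. Ho and Matsuo \cite{HM} proposed to describe it by the Bagger-Lambert-Gustavsson (BLG) model \cite{BLG} based on the Nambu-Poisson algebra of a three-manifold $\cN$. Ho, Imamura, Matsuo and Shiba \cite{HIMS} worked out the non-linear theory. They argued, mainly from its reduction to a D4-brane, that it describes an M5-brane in a large $C$-field. They also proposed a Seiberg-Witten map \cite{SW} to the fields of the conventional M5-brane \cite{M5}, and solved for it to first order.

Much evidence has been found since. The non-linear field strength is self-dual \cite{PSST}, string solitons match to first order \cite{FT}, and both the expected scaling limit and an all-order map of the gauge transformations are known \cite{CFHT}. Two works come closest to a derivation. Bandos and Townsend \cite{BT} took an infinite-tension limit of the light-cone M5-brane, but obtained only a Carrollian limit of the BLG model, with no spatial derivatives along the membranes. Ko, Sorokin and Vanichchapongjaroen \cite{KSV} constructed a form of the M5-brane action adapted to a $3+3$ splitting, and left its relation to the Nambu-Poisson action as an open problem. As far as we know, this relation has not been established.

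In this paper we derive it, and we do not need the flux to be large. The action of \cite{KSV}, with all its fermions and supergravity couplings, is \emph{equal} to a gauge theory with the gauge field and gauge symmetry of \cite{HIMS}. The general result is eq.~(\ref{main}). For the bosonic fields in flat space it reads
\begin{align}
\cL={}&-\sqrt{1+W}\,\sqrt{-\det\Big(\eta_{\mu\nu}+D_\mu X^I\Big[\delta^{IJ}-\frac{X^{IKL}X^{JKL}}{2(1+W)}\Big]D_\nu X^J\Big)}\nonumber\\
&-\frac{\epsilon^{\mu\nu\lambda}D_\mu X^ID_\nu X^JD_\lambda X^K\,X^{IJK}}{6(1+W)}+\cL_{\rm CS},
\label{flat}
\end{align}
where $X^{IJK}=\{X^I,X^J,X^K\}$, $W=\frac16X^{IJK}X^{IJK}$, and $\cL_{\rm CS}$ is the undeformed BLG Chern-Simons term. The supersymmetric BLG action is the first non-trivial term in the expansion of (\ref{main}) at large flux. Non-linear bosonic actions were proposed earlier for the Lorentzian 3-algebra \cite{IR}, where the Nambu bracket case was raised as a question.

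Our method is to use world-volume coordinates in which the flux is constant. For D-branes, the idea that this change of coordinates is the semiclassical Seiberg-Witten map is due to \cite{Dgauge}. The analogous flow for three-forms appears in \cite{CFHT}, and in \cite{JS}, where it guides the construction of a bosonic DBI-type action. What we add is the exact evaluation of the chiral, supersymmetric M5-brane action in these coordinates. The essential step is the identity (\ref{key}). It produces the cubic Chern-Simons vertex, and it cancels a non-polynomial term that would otherwise survive at large flux.

Section \ref{review} recalls the two actions. In section \ref{gauge} we obtain the volume-preserving gauge symmetry from the M5-brane, and in section \ref{action} we derive the exact action. Section \ref{limit} contains the limit to the BLG model and its leading correction. The Seiberg-Witten map and the D4-brane are treated in sections \ref{swmap} and \ref{d4}. We close with some remarks, among them the quantization of the coupling constant.

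\section{Review of the two actions}
\label{review}

The world-volume is $\cM\times\cN$, with coordinates $x^\mu$ ($\mu=0,1,2$) and $y^\dmu$ ($\dmu=\dot1,\dot2,\dot3$). We call the copies of $\cN$ fibers. The signature is mostly plus, $\epsilon^{012}=\epsilon^{\dot1\dot2\dot3}=1$, and
\begin{equation}
\omega=dy^{\dot1}\wedge dy^{\dot2}\wedge dy^{\dot3},\qquad
d^6\xi=dx^0\wedge dx^1\wedge dx^2\wedge\omega .
\end{equation}
For an array $u_\mu{}^\dmu$, $\det u$ is its determinant as a $3\times3$ matrix.

\paragraph{BLG model}
The bracket is $\{f_1,f_2,f_3\}=\epsilon^{\dmu\dnu\drho}\p_\dmu f_1\p_\dnu f_2\p_\drho f_3$. The gauge field $b_{\mu\dnu}$ defines the vector fields
\begin{equation}
D_\mu=\p_\mu-B_\mu{}^\dmu\p_\dmu,\qquad
B_\mu{}^\dmu=\epsilon^{\dmu\dnu\drho}\p_\dnu b_{\mu\drho}.
\label{D}
\end{equation}
With the coupling constant scaled out, the Lagrangian of \cite{HIMS} is
\begin{align}
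\cL_{\rm BLG}={}&-\tfrac12D_\mu\phi^ID^\mu\phi^I-\tfrac1{12}\{\phi^I,\phi^J,\phi^K\}^2+\cL_{\rm CS}\nonumber\\
&+\tfrac i2\bar\Psi\Gamma^\mu D_\mu\Psi+\tfrac i4\bar\Psi\Gamma_{IJ}\{\phi^I,\phi^J,\Psi\},\label{blg}\\
\cL_{\rm CS}={}&-\tfrac12\epsilon^{\mu\nu\lambda}B_\mu{}^\drho\,\p_\nu b_{\lambda\drho}-\det B.\label{cs}
\end{align}
Here $I$ takes eight values. The Majorana spinor obeys $\Gamma^{\mu\nu\rho}\Psi=-\epsilon^{\mu\nu\rho}\Psi$, which for our orientation is $\Gamma_{012}\Psi=\Psi$. The six-dimensional action of \cite{HIMS} is (\ref{blg}) rewritten around $\phi^\dmu\propto y^\dmu$, without any truncation.

\paragraph{M5-brane action}
The fields are the superspace embedding $Z=(X,\theta)$ and a two-form with closed field strength $h$. Let $E^A$ ($A=0,\dots,10$), $C_3$ and $C_6$ be the pull-backs of the vector supervielbein and of the superspace potentials. We set
\begin{equation}
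H=h+C_3,\qquad R_4=dC_3,\qquad R_7=dC_6+\tfrac12C_3\wedge R_4 .
\end{equation}
The fibers are taken to be spacelike, and the induced metric is decomposed as
\begin{equation}
E^AE_A=q_{\mu\nu}dx^\mu dx^\nu+\gamma_{\dmu\dnu}(dy^\dmu+n_\mu{}^\dmu dx^\mu)(dy^\dnu+n_\nu{}^\dnu dx^\nu).
\label{metric}
\end{equation}
Let $e^a$ and $e^{\dot a}$ be oriented orthonormal coframes for the two terms. The part of $H$ with at most one factor $e^a$ is
\begin{equation}
H_-=G\,e^{\dot1}\wedge e^{\dot2}\wedge e^{\dot3}+\tfrac12F_a{}^{\dot a}\epsilon_{\dot a\dot b\dot c}\,e^a\wedge e^{\dot b}\wedge e^{\dot c}.
\end{equation}
The action of \cite{KSV}, eqs.~(4.30) and (4.31) there multiplied by $-T_5/2$, is
\begin{align}
S_{\rm M5}&=T_5\int\Big(-U\,\vol-\tfrac12H\wedge H_-+\tfrac12H\wedge C_3+C_6\Big),\label{m5}\\
U&=\frac{G\det F+\sqrt{\det\big((1+G^2)\delta^{\dot a\dot b}+\eta^{ab}F_a{}^{\dot a}F_b{}^{\dot b}\big)}}{1+G^2},\label{U}
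\end{align}
where $\vol=\sqrt{-\det q\,\det\gamma}\;d^6\xi$. Our $C_6$ is normalized to half of theirs.

We use three results of \cite{KSV}.
\begin{itemize}
\item The action is kappa-symmetric in any supergravity background.
\item The choice of fibration is pure gauge. Hence (\ref{m5}) is invariant under all six-dimensional diffeomorphisms, with a modified transformation of the two-form. Those that leave $x^\mu$ fixed act in the ordinary way.
\item Its self-duality equation is equivalent to that of the original action \cite{M5}.
\end{itemize}
The appendix explains why the remaining field equations of the two actions then agree as well.

Let $\cI$ be the space of three-forms with at least two factors $dx^\mu$ in every term. We write $\equiv$ for equality modulo $\cI$. Note that $\cI\wedge\cI=0$ and $H\equiv H_-$. For $\Phi=\frac12\Phi_{\mu\nu}dx^\mu\wedge dx^\nu$ we have $d\Phi\in\cI$, so the shift
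\begin{equation}
h\to h+d\Phi
\label{shift}
\end{equation}
leaves $H_-$ unchanged. The integrand of (\ref{m5}) changes by $-\frac12d\Phi\wedge(H_--C_3)=-\frac12d\Phi\wedge h$, which is exact. This symmetry fixes the sign of $H\wedge C_3$ in our conventions. Invariance under the gauge transformations of $C_3$ then fixes the sign of $C_6$.

\section{Volume-preserving diffeomorphisms from M5}
\label{gauge}

\paragraph{Comoving gauge}
We consider configurations $h=\omega+d\beta$ for which $h$ restricts to a positive volume form on every fiber. Physically, the density of dissolved M2-branes is nowhere zero. We take $\cN$ to be closed, or to be $\mathbf{R}^3$ with $\beta$ compactly supported in $y$.

The components $\beta_{\dmu\dnu}$ can be removed by Moser's argument \cite{Moser}. For $0\le t\le1$ the form $h_t=\omega+t\,d\beta$ is a volume form on each fiber. So there is a unique vector field $v_t$ tangent to the fibers such that $\beta+i_{v_t}h_t$ vanishes on them. Its flow $f_t$ leaves $x^\mu$ fixed, and
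\begin{equation}
f_1^*h=\omega+\int_0^1dt\,\frac{d}{dt}f_t^*h_t
=\omega+d\int_0^1dt\,f_t^*(\beta+i_{v_t}h_t).
\end{equation}
The two-form on the right has no $dy\wedge dy$ part, and its $dx\wedge dx$ part is removed by (\ref{shift}). We may therefore always set
\begin{equation}
h=\omega-db,\qquad b=b_{\mu\dnu}\,dx^\mu\wedge dy^\dnu .
\label{comoving}
\end{equation}
We call this the comoving gauge.

\paragraph{Residual symmetry}
A fiber diffeomorphism combined with a two-form gauge transformation acts as $\delta Z=v^\dmu\p_\dmu Z$, $\delta\beta=i_vh-d\Lambda$. Up to (\ref{shift}), it preserves (\ref{comoving}) precisely when $v^\dmu=\epsilon^{\dmu\dnu\drho}\p_\dnu\Lambda_\drho$. Then
\begin{equation}
\delta b_{\mu\dnu}=\p_\mu\Lambda_\dnu-\p_\dnu\Lambda_\mu+v^\drho(\p_\drho b_{\mu\dnu}-\p_\dnu b_{\mu\drho}).
\end{equation}
After the redefinition $\Lambda_\mu\to\Lambda_\mu-v^\drho b_{\mu\drho}$, these are the gauge transformations of \cite{HIMS}.

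\paragraph{Equations of motion and other symmetries}
Any variation $(\delta Z,\delta\beta)$ is brought back to the comoving gauge by the fiber diffeomorphism
\begin{equation}
v^\dmu=-\tfrac12\epsilon^{\dmu\dnu\drho}\delta\beta_{\dnu\drho},
\end{equation}
followed by a shift (\ref{shift}). This compensation is algebraic. Hence no equation of motion is lost by inserting (\ref{comoving}) in the action. For the same reason, every symmetry of (\ref{m5}) becomes a symmetry of the gauge-fixed action with a local transformation law. This includes kappa symmetry and, in flat space, all 32 supersymmetries.

\section{Exact action in terms of the Nambu-Poisson bracket}
\label{action}

\paragraph{The action}
We define
\begin{equation}
X^{ABC}=\epsilon^{\dmu\dnu\drho}E^A_\dmu E^B_\dnu E^C_\drho,\quad
W=\tfrac16X^{ABC}X_{ABC},\quad
M^{AB}=\tfrac12X^{ACD}X^B{}_{CD}.
\end{equation}
The three-form potential gives a scalar and three vector fields along the fiber,
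\begin{equation}
c=C_3(\p_{\dot1},\p_{\dot2},\p_{\dot3}),\qquad
c_\mu=c_\mu{}^\drho\p_\drho=\tfrac12\epsilon^{\dmu\dnu\drho}\,C_3(D_\mu,\p_\dmu,\p_\dnu)\,\p_\drho .
\end{equation}
We assume that $\rho=1+c$ is non-zero, that is, $H$ does not vanish on the fibers, and we put
\begin{align}
\hat D_\mu&=D_\mu-\rho^{-1}c_\mu,&
\cG_{\mu\nu}&=\hat E^A_\mu\Big(\eta_{AB}-\frac{M_{AB}}{\rho^2+W}\Big)\hat E^B_\nu,\nonumber\\
\hat E^A_\mu&=E^A(\hat D_\mu),&
\cJ&=\tfrac16\epsilon^{\mu\nu\lambda}\hat E^A_\mu\hat E^B_\nu\hat E^C_\lambda X_{ABC}.
\end{align}
Our main result is that, in the comoving gauge, $S_{\rm M5}=T_5\int d^6\xi\,\cL$ with
\begin{equation}
\boxed{\;\cL=-\sqrt{-(\rho^2+W)\det\cG}-\frac{\rho^2\cJ}{\rho^2+W}+\cL_{\rm CS}+\cL_C\;}
\label{main}
\end{equation}
where $\cL_{\rm CS}$ is (\ref{cs}) and
\begin{align}
\cL_C={}&C_6(D_0,D_1,D_2,\p_{\dot1},\p_{\dot2},\p_{\dot3})-\Big(1+\frac c2\Big)C_3(D_0,D_1,D_2)\nonumber\\
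&+\frac14\epsilon^{\mu\nu\lambda}C_3(D_\mu,D_\nu,c_\lambda)-\frac1\rho\det(c_\mu{}^\drho).
\label{LC}
\end{align}

The matter fields are differentiated only through $D_\mu$ and the Nambu-Poisson bracket. For example, when $\theta=0$,
\begin{equation}
c=\tfrac16C_{MNP}\{X^M,X^N,X^P\},\qquad
c_\mu f=\tfrac12C_{MNP}D_\mu X^M\{X^N,X^P,f\},
\end{equation}
and in general $\det(c_\mu{}^\drho)=C_3(D_0,c_1,c_2)$. The rest of this section is the derivation of (\ref{main}).

\paragraph{The field strength as a connection}
Any array $K_\mu{}^\dmu$ defines a coframe $(dx^\mu,\vartheta_K^\dmu)$ and a three-form $\Omega_K$ by
\begin{equation}
\vartheta^\dmu_K=dy^\dmu+K_\mu{}^\dmu dx^\mu,\qquad
\Omega_K=\vartheta_K^{\dot1}\wedge\vartheta_K^{\dot2}\wedge\vartheta_K^{\dot3}.
\end{equation}
The dual frame is $(\p_\mu-K_\mu{}^\dmu\p_\dmu,\,\p_\dmu)$. For a three-form $\alpha$, let $\alpha^K_-$ be its part with at most one $dx$ in this coframe. The form $H_-$ in (\ref{m5}) is $H^n_-$. Expanding the product gives
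\begin{equation}
\Omega_{K+u}\equiv\Omega_K+dx^\mu\wedge i_{u_\mu}\Omega_K,\qquad u_\mu=u_\mu{}^\dmu\p_\dmu .
\label{lin}
\end{equation}

Write $d=d_x+d_y$. By (\ref{D}) we have $-d_yb=dx^\mu\wedge i_{B_\mu}\omega$, and $d_xb\in\cI$. Thus $h\equiv\Omega_B$. The definitions of $c$ and $c_\mu$ say that
\begin{equation}
C_-:=(C_3)^B_-=c\,\Omega_B+dx^\mu\wedge i_{c_\mu}\Omega_B .
\label{Cminus}
\end{equation}
Using (\ref{lin}) once more, we find
\begin{equation}
H\equiv\rho\,\Omega_{\hat B},\qquad \hat B_\mu=B_\mu+\rho^{-1}c_\mu .
\label{Hform}
\end{equation}
The vector fields dual to $dx^\mu$ in the coframe of $\hat B$ are the $\hat D_\mu$.

\paragraph{Change of splitting}
The M5-brane action splits $H$ with the metric connection $n$, whereas the BLG model uses $B$. The two are related by the following identity, which holds for every $K$ whenever $H\equiv\rho\,\Omega_{\hat B}$:
\begin{equation}
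\tfrac12H\wedge H^K_-=\tfrac12\rho\,H\wedge\Omega_{\hat B}-\rho^2\det(\hat B-K)\,d^6\xi .
\label{key}
\end{equation}
To prove it, put $w=\hat B-K$ and expand $\Omega_{\hat B}=\Omega_0+\Omega_1+\Omega_2+\Omega_3$ in powers of $w$. The term $\Omega_j$ has $j$ factors $dx$ in the coframe of $K$. Hence $H^K_-=\rho\,(\Omega_{\hat B}-\Omega_2-\Omega_3)$. Since $\Omega_2$ and $\Omega_3$ lie in $\cI$,
\begin{equation}
H\wedge H_-^K=\rho\,H\wedge\Omega_{\hat B}-\rho^2(\Omega_0\wedge\Omega_3+\Omega_1\wedge\Omega_2).
\end{equation}
Let $w^\dmu=w_\mu{}^\dmu dx^\mu$, and omit the wedges. The first product is $\vartheta^{\dot1}\vartheta^{\dot2}\vartheta^{\dot3}w^{\dot1}w^{\dot2}w^{\dot3}=-\det w\,d^6\xi$. The second consists of $w^{\dot1}\vartheta^{\dot2}\vartheta^{\dot3}\,\vartheta^{\dot1}w^{\dot2}w^{\dot3}=\det w\,d^6\xi$ and its two cyclic images. The sum is $2\det w\,d^6\xi$, which proves (\ref{key}).

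We subtract the case $K=B$ of (\ref{key}) from the case $K=n$. With $u=\hat B-n$, this gives
\begin{equation}
-\tfrac12H\wedge H^n_-=-\tfrac12H\wedge H^B_-+\Big(\rho^2\det u-\frac1\rho\det(c_\mu{}^\drho)\Big)d^6\xi .
\label{step1}
\end{equation}

\paragraph{Born-Infeld term}
The cofactor formula gives $W=\det\gamma$ and $M^{AB}=W\gamma^{\dmu\dnu}E^A_\dmu E^B_\dnu$. Let $u_\mu\cdot u_\nu=\gamma_{\dmu\dnu}u_\mu{}^\dmu u_\nu{}^\dnu$. From (\ref{metric}),
\begin{equation}
\hat E^A_\mu E_{\dnu A}=-\gamma_{\dnu\drho}u_\mu{}^\drho,\qquad
\hat E^A_\mu\hat E_{\nu A}=q_{\mu\nu}+u_\mu\cdot u_\nu .
\end{equation}
It follows that
\begin{equation}
\cG_{\mu\nu}=q_{\mu\nu}+\frac{\rho^2}{\rho^2+W}\,u_\mu\cdot u_\nu,\qquad \cJ=-W\det u .
\end{equation}
On the other hand, (\ref{lin}) and (\ref{Hform}) give $H^n_-=\rho\,(\Omega_n+dx^\mu\wedge i_{u_\mu}\Omega_n)$. Therefore
\begin{equation}
G=\frac{\rho}{\sqrt W},\qquad
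F_a{}^{\dot a}=G\,e_a^\mu\,u_\mu{}^\dmu\,e_\dmu^{\dot a},\qquad
\det F=\frac{G^3\sqrt W}{\sqrt{-\det q}}\det u .
\end{equation}
We insert this in (\ref{U}), and use $\det(1+PQ)=\det(1+QP)$ to turn the determinant over dotted indices into one over undotted indices. The result is
\begin{equation}
U\,\vol=\Big(\sqrt{-(\rho^2+W)\det\cG}+\frac{\rho^4\det u}{\rho^2+W}\Big)d^6\xi .
\label{step2}
\end{equation}

The terms containing $\det u=-\cJ/W$ in (\ref{step1}) and (\ref{step2}) are separately singular as $W\to0$, which is the limit of large flux. In the action they combine into
\begin{equation}
\rho^2\det u-\frac{\rho^4\det u}{\rho^2+W}=-\frac{\rho^2\cJ}{\rho^2+W},
\end{equation}
which is regular. We have now obtained the first two terms of (\ref{main}) and the last term of (\ref{LC}).

\paragraph{Wess-Zumino and Chern-Simons terms}
Put $C_+=C_3-C_-\in\cI$. We have $H^B_-=\Omega_B+C_-$, and $h\wedge C_+=\Omega_B\wedge C_+=-C_3\wedge\Omega_B$. Apart from $C_6$, the remaining terms of the action are thus
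\begin{equation}
-\tfrac12H\wedge H^B_-+\tfrac12H\wedge C_3
=-\tfrac12h\wedge\Omega_B-C_3\wedge\Omega_B-\tfrac12C_+\wedge C_- .
\label{step3}
\end{equation}
Evaluating on the frame $(D_\mu,\p_\dmu)$ and using (\ref{Cminus}), we get
\begin{align}
C_3\wedge\Omega_B&=C_3(D_0,D_1,D_2)\,d^6\xi,\nonumber\\
C_+\wedge C_-&=\Big(c\,C_3(D_0,D_1,D_2)-\tfrac12\epsilon^{\mu\nu\lambda}C_3(D_\mu,D_\nu,c_\lambda)\Big)d^6\xi .
\end{align}
Together with $C_6$, these complete $\cL_C$.

For the first term of (\ref{step3}) we apply (\ref{key}) to $h$ itself, with $\rho=1$, $\hat B=B$ and $K=0$. Since $h^0_-=\omega-d_yb$,
\begin{equation}
h\wedge h^0_-=d_xb\wedge d_yb=\epsilon^{\mu\nu\lambda}B_\mu{}^\drho\,\p_\nu b_{\lambda\drho}\;d^6\xi .
\end{equation}
Hence
\begin{equation}
-\tfrac12h\wedge\Omega_B=-\tfrac12h\wedge h_-^0-\det B\,d^6\xi=\cL_{\rm CS}\,d^6\xi .
\label{step4}
\end{equation}
This completes the derivation of (\ref{main}). No equation of motion and no expansion was used. For $\theta=0$ in flat space, with $C_3=C_6=0$ and $X^\mu=x^\mu$, it reduces to (\ref{flat}).

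\section{Derivation of BLG action from M5}
\label{limit}

\paragraph{Flat superspace}
We normalize $\theta$ so that, with $\sigma=-i/4$,
\begin{gather}
E^A=dX^A+\sigma\,\bar\theta\Gamma^Ad\theta,\nonumber\\
R_4=\frac\sigma2\,d\bar\theta\,\Gamma_{AB}d\theta\,E^AE^B,\qquad
R_7=\frac{\sigma}{5!}\,d\bar\theta\,\Gamma_{A_1\cdots A_5}d\theta\,E^{A_1}\cdots E^{A_5}.
\end{gather}
The sign of $R_4$ is a convention, since (\ref{m5}) is even under $(h,C_3)\to-(h,C_3)$. The coefficient of $R_7$ is fixed by $dR_7=\frac12R_4\wedge R_4$ and the Fierz identity
\begin{equation}
(\bar\chi\Gamma^A\chi)(\bar\chi\Gamma_{ABCDE}\chi)=3(\bar\chi\Gamma_{[BC}\chi)(\bar\chi\Gamma_{DE]}\chi)
\end{equation}
for a commuting spinor $\chi$ (see e.g.\ \cite{GP}).

We choose the potentials given by the Poincar\'e lemma for the contraction $\theta\to t\theta$. They are Lorentz-invariant polynomials in $\theta$, $d\theta$ and $dX$, and begin with
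\begin{align}
C_3&=\frac\sigma2\,\bar\theta\Gamma_{AB}d\theta\,dX^AdX^B+O(\theta^4),\nonumber\\
C_6&=\frac\sigma{5!}\,\bar\theta\Gamma_{A_1\cdots A_5}d\theta\,dX^{A_1}\cdots dX^{A_5}+O(\theta^4).
\label{pot}
\end{align}
Under $X\to t^2X$, $\theta\to t\theta$ the form $C_p$ scales as $t^{2p}$. So each of its monomials has $m\ge1$ factors $\theta$, $m$ factors $d\theta$ and $p-m$ factors $dX$. We need nothing more about the higher terms.

\paragraph{Scaling limit}
Before going to the comoving gauge, we fix the other three diffeomorphisms and the kappa symmetry by
\begin{equation}
X^\mu=x^\mu,\qquad \Gamma_{012}\theta=\theta .
\label{static}
\end{equation}
Fiber diffeomorphisms preserve these conditions. We then write
\begin{equation}
X^I=\zeta\phi^I,\qquad\theta=\zeta\Psi,\qquad y=\zeta^{2/3}\tilde y,\qquad b=\zeta^2\tilde b,
\label{scale}
\end{equation}
where the last relation is between two-forms, and send $\zeta\to0$. The scaling of the matter fields and of $y$ is the one used in \cite{BT}. In this paragraph and the next, brackets of $\phi$ and $\Psi$ are taken with respect to $\tilde y$. The vector fields $D_\mu$ are unchanged, and (\ref{step4}) shows that $\cL_{\rm CS}=\zeta^2\tilde\cL_{\rm CS}$.

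In this limit $G\sim1/\zeta$ while $F$ stays finite, and the kappa-symmetry matrix, eq.~(3.23) of \cite{KSV}, tends to $\pm\Gamma_{012}$. For unconstrained $\theta$ the kinetic term computed below is $-\sigma\bar\theta\Gamma^\mu(1+\Gamma_{012})D_\mu\theta$. So the components removed in (\ref{static}) are indeed the pure gauge ones.

Bilinears with an odd number of transverse gamma matrices vanish by (\ref{static}). In particular
\begin{equation}
E^I=\zeta\,d\phi^I,\qquad E^\mu=dx^\mu+\zeta^2\sigma\,\bar\Psi\Gamma^\mu d\Psi .
\label{E}
\end{equation}
Now evaluate a monomial of $C_p$ on $k$ vectors $D_\mu$ and $p-k$ vectors $\p/\p\tilde y^\dmu$. At most $k$ of its factors $dX$ can be $dx^\mu$. It is therefore of order $\zeta^r$ with
\begin{equation}
r\ \ge\ 2m+\max(0,\,p-m-k).
\label{count}
\end{equation}
Moreover $r$ is even, because the rotation that reverses all eight $X^I$ acts on $\theta$ as a sign. Each triple of vectors $\p/\p y^\dmu$ supplies a further factor $\zeta^{-2}$.

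\paragraph{Leading terms}
Let
\begin{equation}
\mathcal K=\bar\Psi\Gamma^\mu D_\mu\Psi,\qquad
\mathcal Y=\bar\Psi\Gamma_{IJ}\{\phi^I,\phi^J,\Psi\}.
\end{equation}
By (\ref{count}), only the terms displayed in (\ref{pot}) contribute to the following quantities at order $\zeta^2$:
\begin{align}
c&=\tfrac12\sigma\zeta^2\,\mathcal Y+O(\zeta^4),\nonumber\\
C_3(D_0,D_1,D_2)&=\sigma\zeta^2\,\mathcal K+O(\zeta^4),\nonumber\\
C_6(D_0,D_1,D_2,\p_{\dot1},\p_{\dot2},\p_{\dot3})&=-\tfrac12\sigma\zeta^2\,\mathcal Y+O(\zeta^4).
\end{align}
The second line uses $\frac12\epsilon^{\mu\nu\lambda}\Gamma_{\nu\lambda}=\Gamma^\mu\Gamma_{012}$. The third comes from $\frac\sigma2\bar\theta\Gamma_{012IJ}d\theta\,dx^0dx^1dx^2dX^IdX^J$, and its sign arises when $d\theta$ is moved past the three $dx$.

The bound (\ref{count}) also shows that $c_\mu$ is $O(\zeta^2)$ in the basis $\p/\p\tilde y^\dmu$, and that the second line of (\ref{LC}) is $O(\zeta^4)$. Thus
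\begin{equation}
\cL_C=-\sigma\zeta^2\big(\mathcal K+\tfrac12\mathcal Y\big)+O(\zeta^4).
\label{LClim}
\end{equation}

Next, (\ref{E}) gives
\begin{equation}
\hat E^I_\mu=\zeta D_\mu\phi^I+O(\zeta^3),\qquad
\hat E^\nu_\mu=\delta^\nu_\mu+\sigma\zeta^2\,\bar\Psi\Gamma^\nu D_\mu\Psi+O(\zeta^4).
\end{equation}
We also have $X^{IJK}=\zeta\{\phi^I,\phi^J,\phi^K\}$, and each longitudinal index on $X^{ABC}$ costs one more power of $\zeta$. Hence $\cJ$ and $\hat E^A_\mu M_{AB}\hat E^B_\nu$ are $O(\zeta^4)$, and
\begin{align}
\sqrt{\rho^2+W}&=1+\zeta^2\big(\tfrac1{12}\{\phi^I,\phi^J,\phi^K\}^2+\tfrac12\sigma\mathcal Y\big)+O(\zeta^4),\nonumber\\
\sqrt{-\det\cG}&=1+\zeta^2\big(\tfrac12D_\mu\phi^ID^\mu\phi^I+\sigma\mathcal K\big)+O(\zeta^4).
\label{BIlim}
\end{align}
The fermion terms from (\ref{LClim}) and (\ref{BIlim}) contribute equally to (\ref{main}). Their sum is $-2\sigma\mathcal K-\sigma\mathcal Y=\frac i2\mathcal K+\frac i4\mathcal Y$. We conclude that
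\begin{equation}
\boxed{\;S_{\rm M5}=-T_5\int d^6\xi+T_5\zeta^4\int d^3x\,d^3\tilde y\,\Big(\cL_{\rm BLG}+O(\zeta^2)\Big).\;}
\label{result}
\end{equation}
The first term is a constant. The limit $\zeta\to0$ at fixed $T_5\zeta^4$ is therefore the action (\ref{blg}), with all its coefficients and signs. Unlike in the light-cone limit of \cite{BT}, all three derivatives $D_\mu$ survive.

\paragraph{Relations between parameters}
The coordinates $y_H$ of \cite{HIMS}, with coupling constant $g$, are related to ours by $y=g^{-2/3}y_H$. The planar brane is $X^\dmu=y_H^\dmu/g$. The overall coefficient $T_6$ of their action, the flux, and the value of $W$ are then
\begin{equation}
T_6=\frac{T_5}{g^2},\qquad
\omega=g\,dX^{\dot1}\wedge dX^{\dot2}\wedge dX^{\dot3},\qquad
W=\frac1{g^2}.
\end{equation}
The first two relations were inferred in \cite{HIMS} from type IIA string theory, and here they follow within M-theory. The third shows that, in this normalization, the corrections to the BLG model are suppressed at \emph{large} $g$. This does not conflict with the use of $g$ as an expansion parameter within the BLG model, where it can be changed by a rescaling.

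\paragraph{Four-derivative terms}
Let $s_{\mu\nu}=D_\mu X^ID_\nu X^I$ and $s=s_\mu{}^\mu$. The next order of (\ref{flat}) is
\begin{align}
&\tfrac14s_{\mu\nu}s^{\mu\nu}-\tfrac18s^2-\tfrac16\epsilon^{\mu\nu\lambda}X^{IJK}D_\mu X^ID_\nu X^JD_\lambda X^K\nonumber\\
&-\tfrac1{24}X^{IJK}X^{IJK}s+\tfrac14X^{IJK}X^{IJL}D_\mu X^KD^\mu X^L+\tfrac1{288}(X^{IJK}X^{IJK})^2 .
\label{four}
\end{align}
These six structures were determined for the 3-algebra $\mathcal A_4$ in \cite{EMP}, by matching to D2-branes. The coefficients in eq.~(3.11) there are $\frac12,-\frac14,-\frac43,-\frac43,8,\frac{16}9$. Comparing the two-derivative actions shows that the inner product there is $2\,\mathrm{Tr}$, and that the canonically normalized bracket is four times their triple product. We must therefore divide by $2,2,8,32,32,512$. This gives the six coefficients of (\ref{four}), where the sign of the third depends on the orientation convention.

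It was conjectured in \cite{EMP} that all higher corrections can be expressed through the 3-bracket. For the Nambu-Poisson algebra, (\ref{main}) shows this for all the corrections contained in the M5-brane action.

\section{Seiberg-Witten map}
\label{swmap}

The conventional M5-brane is usually written in the static gauge, where the fiber coordinates are $z^\dmu=X^\dmu(x,y)$. Suppose that this map is invertible, with Jacobian $V=\{X^{\dot1},X^{\dot2},X^{\dot3}\}>0$. The five remaining scalars and the fermion are world-volume scalars, so
\begin{equation}
X^i_{\rm static}(x,z)=X^i(x,y),\qquad \theta_{\rm static}(x,z)=\theta(x,y).
\label{sw1}
\end{equation}
For the tensor field we use $dz^\dmu-D_\mu X^\dmu dx^\mu=\p_\dnu X^\dmu\,\vartheta_B^\dnu$ in $h\equiv\Omega_B$. In the coordinates $(x,z)$ this gives
\begin{equation}
h_{\dot1\dot2\dot3}=\frac1V,\qquad
\tfrac12\epsilon^{\dmu\dnu\drho}h_{\mu\dnu\drho}=-\frac{D_\mu X^\dmu}{V}.
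\label{sw2}
\end{equation}
By the Poincar\'e lemma in the fiber, these components determine the Abelian two-form locally, up to gauge transformations and (\ref{shift}).

This map is a world-volume diffeomorphism. By section \ref{action}, it therefore sends the action (\ref{main}) to the static-gauge M5-brane action, and solutions to solutions. This property was missing from the maps of \cite{HIMS,CFHT}, which were constructed to match gauge transformations.

To compare with \cite{HIMS}, set $g=1$, $X^\dmu=y^\dmu+\hat b^\dmu(y)$ and $h_{\dot1\dot2\dot3}=1-\p_\dmu b^\dmu(z)$. The first relation in (\ref{sw2}) becomes $V(y)=[1-(\p\cdot b)(y+\hat b)]^{-1}$. Their first-order map is
\begin{equation}
\hat b^\dmu=b^\dmu+\tfrac12b^\dnu\p_\dnu b^\dmu+\tfrac12b^\dmu\,\p\cdot b+\cdots .
\end{equation}
With this substitution both sides equal $1+\p\cdot b+b^\dnu\p_\dnu(\p\cdot b)+(\p\cdot b)^2$ to second order in $b$. Likewise (\ref{sw1}) expands to their map for the matter fields.

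\section{Reduction to the D4-brane}
\label{d4}

We now extend the double dimensional reduction of \cite{HIMS} to the action (\ref{flat}). Set $X^{\dot3}=y^{\dot3}$, and let $b_{\mu\dnu}$ and the other seven scalars $X^m$ be independent of $y^{\dot3}$. With the Poisson bracket $\{f_1,f_2\}=\{y^{\dot3},f_1,f_2\}$, define
\begin{gather}
a_\mu=b_{\mu\dot3},\qquad \tilde a_\mu=B_\mu{}^{\dot3},\qquad P^{mn}=\{X^m,X^n\},\nonumber\\
\hat F_{\mu\nu}=\p_\mu a_\nu-\p_\nu a_\mu+\{a_\mu,a_\nu\}.
\end{gather}
Then $D_\mu X^m=\p_\mu X^m+\{a_\mu,X^m\}$ and $D_\mu X^{\dot3}=-\tilde a_\mu$. Up to a total derivative, $\cL_{\rm CS}=-\frac12\epsilon^{\mu\nu\lambda}\tilde a_\mu\hat F_{\nu\lambda}$.

The matrix $P$ has rank at most two, with $W=\frac12P^{mn}P^{mn}$ and $P^3=-WP$. Therefore
\begin{equation}
\det(1+P)=1+W,\qquad (1+P)^{-1}=1-\frac{P-P^2}{1+W}.
\end{equation}
The non-zero components of $M$ are $M^{mn}=-(P^2)^{mn}$ and $M^{\dot3\dot3}=W$. Introduce
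\begin{equation}
Q_{\mu\nu}=\eta_{\mu\nu}+\hat F_{\mu\nu}+D_\mu X^m\,(1+P)^{-1}_{mn}\,D_\nu X^n,
\end{equation}
with symmetric part $S_{\mu\nu}$, and let $f^\mu=\frac12\epsilon^{\mu\nu\lambda}Q_{\nu\lambda}$. Then $\cG_{\mu\nu}=S_{\mu\nu}+\tilde a_\mu\tilde a_\nu/(1+W)$, and the last two terms of (\ref{flat}) add up to $-\tilde a_\mu f^\mu$. So
\begin{equation}
\cL=-\sqrt{-\det S\;\big(1+W+\tilde a\,S^{-1}\tilde a\big)}-\tilde a_\mu f^\mu .
\end{equation}

As in \cite{HIMS}, we treat $\tilde a_\mu$ as an independent auxiliary field. At its stationary point $\cL=-\sqrt{(1+W)(-\det S-fSf)}$. For $3\times3$ matrices $\det Q=\det S+fSf$, and we obtain
\begin{equation}
\cL=-\sqrt{-\det\big(\eta_{\mu\nu}+\hat F_{\mu\nu}+D_\mu X\,(1+P)^{-1}D_\nu X\big)\,\det(1+P)} .
\end{equation}
This is Myers' Born-Infeld action for D2-branes \cite{Myers} with commutators replaced by Poisson brackets, which describes a D4-brane with finite flux. Its quadratic part is the bosonic Yang-Mills action found in \cite{HIMS}.

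\section{Further remarks}

\paragraph{Quantization of the coupling constant}
It was asked in \cite{HIMS} whether the coupling constant is quantized when $\cN$ is compact. On the M5-brane the flux obeys $T_2\int_\cN h=2\pi N$ with integer $N$, and the tensions satisfy $T_2^2=2\pi T_5$. The BLG action in (\ref{result}) has coefficient $\tau=T_5\zeta^4$, and its internal space has volume $\mathcal V=\zeta^{-2}\int_\cN\omega$. The combination that is invariant under rescalings is thus
\begin{equation}
\tau\,\mathcal V^2=2\pi N^2 .
\end{equation}
This is the condition for the model to come from a single M5-brane. We do not claim that it follows from the consistency of the BLG model alone. At fixed $N$ and $\mathcal V$ we have $\zeta^2\propto1/T_2$, so (\ref{result}) is the usual decoupling limit of $N$ M2-branes.

\paragraph{Collapse to membranes}
The action (\ref{m5}) needs an invertible metric on the fibers, but (\ref{main}) is regular at $W=0$. For $b=0$ and $y$-independent $Z$ it becomes
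\begin{equation}
S=-NT_2\int d^3x\,\Big(\sqrt{-\det E^A_\mu E_{\nu A}}+C_3(\p_0,\p_1,\p_2)\Big),
\end{equation}
which is $N$ times the supermembrane action \cite{BST}. One Lagrangian thus covers both the M5-brane and the coincident M2-branes into which it can collapse.

\paragraph{Other descriptions}
A constant three-form can be moved between $h$ and $C_3$ without changing $H$. Each choice for which $h$ stays positive on the fibers gives a different comoving gauge, and hence a different but equivalent form of (\ref{main}). This is the counterpart of the freedom parametrized by the two-form $\Phi$ in \cite{SW}. Its existence for the M5-brane was suggested in \cite{CFHT}.

\paragraph{Range of validity}
Our results are classical. They are exact statements about the action (\ref{m5}), which itself neglects derivatives of the field strength and the extrinsic curvature. The terms that turn the Poisson bracket on a D4-brane into a Moyal bracket are of this neglected kind. We have not deformed the gauge algebra, so the no-go theorem of \cite{CHT} does not apply, and the quantization of the Nambu bracket remains open.

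\appendix
\section{Equations of motion of the two M5-brane actions}

Both (\ref{m5}) and the original action \cite{M5} have the form
\begin{equation}
T_5\int\Big(-\mathcal E+\tfrac12H\wedge C_3+C_6\Big),\qquad
\mathcal E=U(H_-)\,\vol+\tfrac12H_+\wedge H_- ,
\end{equation}
where $H=H_++H_-$ and the wedge product vanishes on each of the two subspaces. For the original action, $H_-$ is the part of $H$ orthogonal to the gradient of the auxiliary scalar, and $U$ is the Born-Infeld function. In both cases the self-duality equation says that $\delta U\,\vol=-H_+\wedge\delta H_-$ for every $\delta H$ at fixed metric. Where it holds,
\begin{equation}
\delta\mathcal E=\tfrac12\big(\delta H_+\wedge H_-+\delta H_-\wedge H_+\big)=\tfrac12\,\delta H\wedge H ,
\end{equation}
which does not refer to the splitting.

By \cite{KSV}, the two self-duality equations define the same set of pairs (metric, $H$). On this set the difference $\Delta$ of the two functions $\mathcal E$ is stationary with respect to $H$. It vanishes at $H=0$, so it vanishes on the whole branch connected to $H=0$, for every metric. Differentiating $\Delta=0$ along the set shows that $\Delta$ is stationary with respect to the metric as well. The first variations of the two actions therefore agree on self-dual configurations, and so do their equations for $X$ and $\theta$.

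\end{document}
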